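\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\EE}{\mathbb E}
\newcommand{\dee}{\mathrm d}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\kb}[2]{|#1\rangle\langle#2|}
\newcommand{\Fopt}{F_{\mathrm{opt}}}

\begin{document}

\title[Near-optimal reference states for the Petz map]
{Existence of near-optimal reference states for the Petz map
on large code spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

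\begin{abstract}
The Petz map reverses a quantum channel relative to a reference state, and
it is nearly optimal when the input is that state. We study whether one
reference state can serve for all inputs. Earlier worst-case guarantees
lose a factor that grows with the dimension of the code. Our main result
removes this factor: if some recovery has worst-case entanglement fidelity
$F$, then single Petz maps achieve worst-case entanglement fidelity
arbitrarily close to $F^2$. The function $F^2$ cannot be improved. For
subsystem codes, we replace the code dimension in the bound of Chen,
Penington and Salton by the smaller of the logical and gauge dimensions.
We then show that some dependence on this quantity is unavoidable. There
are subsystem codes, correctable to arbitrary accuracy, on which every
Petz map, ordinary or twirled and with any reference state, has worst-case
fidelity at most $1/2+o(1)$. The existence results follow from a
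fixed-point argument on the space of reference states.
\end{abstract}

\maketitle

\section{Introduction}

When a quantum code cannot be corrected exactly, the best recovery
operation is the solution of an optimization problem and rarely has a
usable closed form. It is therefore common to use a recovery given by a
formula. The most familiar is the map of \citet{Petz86}, a noncommutative
form of Bayes' rule in which a \emph{reference state} plays the role of
the prior. \citet{BK02} proved that, if the input is the reference state,
then the entanglement fidelity of the Petz map is at least the square of
the best possible.

A code must protect all of its states, and so it is the worst input that
matters. Three lines of work address this. The first keeps the Petz map
and takes the reference state to be maximally mixed, which gives the
\emph{transpose channel}. For a subspace code of dimension $d$,
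\citet{NM10} showed that its worst-case pure-state infidelity is at most
$d+1$ times the optimum. \citet{MN12} treated certain classes of subsystem
codes. With a view to entanglement wedge reconstruction in holography,
\citet{CPS20} showed that, if a subalgebra can be recovered with
trace-norm error $\delta$, then the transpose channel recovers it with
error at most $d\sqrt{8\delta}$. These bounds say nothing about a large
code unless its optimal error is extremely small.

The second line of work avoids the dimension by using other recovery maps.
\citet{KSW08} gave a dimension-free criterion for approximate
correctability, and \citet{BO10} constructed near-optimal recoveries from
a saddle point involving the complementary channel. The third line assumes
that relative entropies are nearly preserved, and uses the \emph{twirled}
Petz map of \citet{JRSWW18}. This is how \citet{CHPSSW19} obtain
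entanglement wedge reconstruction.

These results leave open whether an ordinary Petz map can decode every
approximately correctable code, regardless of size. We settle this
question for subspace codes, where the answer is yes
(Theorem~\ref{thm:subspace}), and for subsystem codes, where it is no
(Theorem~\ref{thm:failure}). We also locate the boundary: a uniform
guarantee holds over a collection of subsystem dimensions exactly when the
smaller of the logical and gauge dimensions stays bounded
(Corollary~\ref{cor:dichotomy}).

Our existence proof turns a bound that holds on average under each
reference state into a bound that holds uniformly under one of them. This
use of Brouwer's theorem is classical in equilibrium theory; see
\citet{Fan72}. In statistics, \citet{MN16} and \citet{DRS20} use it to
obtain priors whose credible regions have frequentist coverage.

The phrase ``the Petz map of a code'' often refers to the transpose
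channel alone. For that map the dependence on $d$ is real
(Example~\ref{ex:reset}). Throughout this paper the reference state may
depend on the code and the noise, but not on the input.

\section{Motivating questions}

Two informal questions guide the paper: \emph{(i) when the transpose
channel fails on a large code, is the formula at fault, or only the
reference state? (ii) does the answer change when part of the input need
not be recovered?}

The minimax theorem goes some way towards (i). Entanglement fidelity is
linear in the recovery and convex in the input, so the Barnum--Knill
inequality yields a \emph{mixture} of Petz maps that is nearly optimal in
the worst case. The Petz map is not an affine function of its reference
state, however, and so this argument does not produce a reference state.
We show that one exists, with no loss in the constant.

As for (ii), one might expect an unprotected gauge system to be harmless.
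The difficulty is that the Petz map tries to reconstruct the gauge system
too. If the noise makes the logical system informative about the gauge
system, then the Petz map measures the logical system and destroys its
coherence. We construct noise for which no reference state prevents this.

\section{Codes and recovery maps}

\subsection{Channels and preliminaries}

All Hilbert spaces are finite-dimensional and all logarithms are natural.
A \emph{channel} is a completely positive trace-preserving map, and a
state is \emph{faithful} if it is invertible. We write $\preceq$ for the
positive semidefinite order, $\|\cdot\|$ for the operator norm, and
$\|\cdot\|_\diamond$ for the diamond norm.

If $\Lambda$ is a completely positive map from a system to itself with
Kraus operators $L_j$, its \emph{entanglement fidelity} at a state $\rho$
\citep{Sch96} is
\begin{equation}\label{eq:F}
F(\rho,\Lambda)=\sum_j|\Tr(\rho L_j)|^2 .
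\end{equation}
For a pure state this equals $\bra\psi\Lambda(\kb\psi\psi)\ket\psi$.

A \emph{subspace code} is specified by a channel $\cN$ from a space $A$ of
dimension $d$ to a space $B$. The channel represents encoding followed by
noise. With $\cR$ ranging over channels from $B$ to $A$, put
\[
F_*(\rho)=\max_{\cR}F(\rho,\cR\circ\cN),\qquad
\Fopt=\max_{\cR}\min_\rho F(\rho,\cR\circ\cN).
\]
Then $F_*(\rho)\ge\Fopt$ for every $\rho$.

A \emph{subsystem code} is specified by a channel $\cN$ from $A\otimes G$
to $B$. Only the logical system $A$ is to be recovered, and $G$ is called
the gauge system. For a state $\gamma$ on $G$, let
$\cN_\gamma(X)=\cN(X\otimes\gamma)$. The \emph{optimal infidelity} is
\[
\eta=1-\max_{\cR}\min_{\rho,\gamma}F(\rho,\cR\circ\cN_\gamma).
\]
Subspace codes are the case $\dim G=1$, where $\eta=1-\Fopt$.

Every output of $\cN$ is supported on the support of $\cN(I)$, and so we
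take $B$ to be that support. Faithful states then have faithful images.

\subsection{Petz maps and reference states}

\begin{definition}[Petz maps]\label{def:petz}
Let $\sigma$ be a faithful state on the input of $\cN$, and let
$\omega=\cN(\sigma)$. For $t\in\mathbb R$, the \emph{rotated Petz map} is
the channel
\[
\cP_{\sigma,t}(Z)=\sigma^{1/2+it}\,
\cN^\dagger\bigl(\omega^{-1/2-it}Z\,\omega^{-1/2+it}\bigr)\,
\sigma^{1/2-it}.
\]
The \emph{Petz map} with reference state $\sigma$ is
$\cP_\sigma=\cP_{\sigma,0}$. The \emph{twirled Petz map} is the average of
$\cP_{\sigma,t/2}$ over $t$ with density
$\frac\pi4\cosh^{-2}(\pi t/2)$. For a subsystem code, each of these maps
is followed by $\Tr_G$.
\end{definition}

The following channel, of the kind considered by \citet{NM10}, shows how
much the reference state can matter.

\begin{example}[Reset channel]\label{ex:reset}
Let $\cN(X)=(1-p)X+p\Tr(X)\kb00$ on $\mathbb C^d$, with $0<p<1$. The
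identity recovery shows that $\eta\le p$. With the reference state $I/d$,
the Petz map recovers $\ket0$ with fidelity $1/(1+(d-1)p)$, which tends to
zero as $d\to\infty$. With the reference state
$\frac12\kb00+\frac1{2d}I$, it has entanglement fidelity at least $1-3p$
at every input. The calculations are in Section~\ref{sec:examples}.
\end{example}

\section{A generic result: Existence under an affine error bound}

Our hypothesis allows the tolerated error to vary with the input. It also
allows a different recovery for each input.

\begin{assumption}\label{ass:H}
The Hermitian operator $H$ on $A$ satisfies
$1-F_*(\rho)^2\le\Tr(\rho H)$ for every state $\rho$ on $A$.
\end{assumption}

\begin{theorem}\label{thm:generic}
Consider a subspace code of dimension $d$ for which
Assumption~\ref{ass:H} holds, and let $s\in(0,1)$. Then there is a state
$\sigma\succeq sI/d$ such that, for every state $\rho$,
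\[
1-F(\rho,\cP_\sigma\circ\cN)\le\Tr(\rho H)+\frac{s}{1-s}\,\frac{\Tr H}{d}.
\]
\end{theorem}

The proof is in Section~\ref{sec:existence}. As an illustration, suppose
that some recovery has infidelity at most $\Tr(\rho H_0)$ at each $\rho$,
for instance a bound that grows linearly with the energy of the input.
Then $H=2H_0$ satisfies the assumption, and a single Petz map achieves
twice that bound, up to an arbitrarily small term, at all energies at once.

\section{Applications}\label{sec:applications}

\subsection{Overview}

We first take $H$ to be constant and obtain a worst-case form of the
Barnum--Knill inequality. We then adapt the argument to subsystem codes
and to state discrimination. Proofs are collected in
Section~\ref{sec:appproofs}.

\subsection{Application to subspace codes}

\begin{theorem}\label{thm:subspace}
For every subspace code,
\[
\sup_{\sigma\ \mathrm{faithful}}\ \min_\rho\,
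F(\rho,\cP_\sigma\circ\cN)\ \ge\ \Fopt^2 .
\]
Moreover, there is a faithful state $\sigma$ with
$F(\rho,\cP_\sigma\circ\cN)\ge1-2\eta$ for every $\rho$.
\end{theorem}

For comparison with earlier work, recall that a channel with infidelity at
most $\epsilon$ on all pure states has entanglement infidelity at most
$3\epsilon/2$ on all states \citep{BKN00}. Theorem~\ref{thm:subspace}
therefore gives a Petz map whose worst-case pure-state infidelity is at
most $3$ times the optimum, in place of the factor $d+1$ of \citet{NM10}.

The square in Theorem~\ref{thm:subspace} is best possible at every
fidelity. In particular, the constant $2$ cannot be lowered.

\begin{proposition}\label{prop:sharp}
Let $\cN(X)=(1-p)X+p\Tr(X)I/d$ on $\mathbb C^d$, with $0<p<1$. Then
$\Fopt\ge1-p$, while every faithful $\sigma$ satisfies
$F(I/d,\cP_\sigma\circ\cN)\le(1-p)^2+d^{-2}$.
\end{proposition}

\subsection{Application to subsystem codes}

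\begin{theorem}\label{thm:subsystem}
Consider a subsystem code with optimal infidelity $\eta$, and let
$\kappa=\min\{\dim A,\dim G\}$. There is a faithful product state $\sigma$
on $A\otimes G$ such that
\[
\bigl\|\Tr_G\circ\,\cP_\sigma\circ\cN-\Tr_G\bigr\|_\diamond
\le\kappa\sqrt{8\eta}.
\]
\end{theorem}

If some recovery reproduces the logical marginal of every input to within
$\delta$ in trace norm, then $\eta\le3\delta/4$, by the result of
\citet{BKN00} quoted above. Thus, for subsystem codes and a suitable
reference state, the factor $\dim A\cdot\dim G$ in the bound of
\citet{CPS20} can be replaced by $\kappa$. The conclusion also covers
inputs entangled with an external system.

\subsection{Application to state discrimination}

Given states $\rho_1,\dots,\rho_n$ and positive probabilities
$q_1,\dots,q_n$, let $\omega=\sum_iq_i\rho_i$. The \emph{pretty good
measurement} \citep{HW94} has elements
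$M_i(q)=\omega^{-1/2}q_i\rho_i\,\omega^{-1/2}$ on the support of $\omega$.
\citet{HW12} pass from average-case to worst-case discrimination by the
minimax theorem, which yields a mixture of measurements. Here too a single
one suffices.

\begin{theorem}\label{thm:pgm}
Suppose that some measurement identifies each $\rho_i$ with probability at
least $p$. Then, for every $\epsilon>0$, there is a positive probability
vector $q$ such that $\Tr(\rho_iM_i(q))\ge p^2-\epsilon$ for all $i$.
\end{theorem}

\section{Construction of a hard subsystem code}\label{sec:construction}

We now describe the code that limits Theorem~\ref{thm:subsystem}. Fix
$\delta\in(0,1)$ and integers $m\ge2$ and $L\ge1$. Let $n=m^L$. A
\emph{string} is an element of $\{1,\dots,m\}^L$, and a \emph{prefix} is a
word over the same alphabet of length at most $L$. We write $x_{\le\ell}$
for the first $\ell$ letters of $x$, $yb$ for the prefix $y$ followed by
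the letter $b$, and $\varnothing$ for the empty prefix.

Let $A$ and $G$ be any spaces with $\dim A\ge n+1$ and $\dim G\ge n$. In
$A$, choose orthonormal vectors $\ket x$, one for each string $x$, and a
further unit vector $\ket *$ orthogonal to them. On $G$, choose nonzero
orthogonal projections $\Gamma_x$, one for each string, that sum to the
identity. For a prefix $y$, let
\[
\Pi_y=\sum_{x\text{ extends }y}\kb xx,\qquad
\Gamma_y=\sum_{x\text{ extends }y}\Gamma_x .
\]

\begin{definition}[Prefix code]\label{def:prefix}
The \emph{prefix code} with parameters $(\delta,m,L)$ is the channel
\[
\cN(X)=\frac1L\sum_{|y|<L}
\Bigl[(1-\delta)\Tr_G\bigl(X(I\otimes\Gamma_y)\bigr)
+\delta\Tr(X)\frac{\Pi_y}{n}\Bigr]\otimes\kb yy .
\]
Its output consists of $A$ and a classical register holding a prefix.
\end{definition}

With probability $1-\delta$, this channel transmits $A$ intact, measures a
string in $G$, and reports a prefix of that string of uniformly random
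length. With probability $\delta$, it discards the input, draws a uniform
string $x$, and outputs $\ket x$ together with a random prefix of $x$. The
recovery that ignores the classical register produces
$(1-\delta)\Tr_GX+\delta\Tr(X)\Pi_\varnothing/n$. Hence $\eta\le\delta$,
and the code is correctable to within $2\delta$ in diamond norm.

\section{Failure of every reference state}\label{sec:failure}

The next theorem places no restriction on the reference state, which may
be entangled across $A$ and $G$. It also allows the reference state and
the rotation to be random.

\begin{theorem}\label{thm:failure}
Let $\cN$ be the prefix code with parameters $(\delta,m,L)$. Let $\nu$ be
a probability measure on pairs $(\sigma,t)$, where $\sigma$ is a faithful
state on $A\otimes G$ and $t\in\mathbb R$. Put
\[
\cD=\int\Tr_G\circ\,\cP_{\sigma,t}\;\dee\nu,\qquad
C=\int\cosh(\pi t)\;\dee\nu .
\]
Then there are unit vectors $\psi\in A$ and $u\in G$ such that
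\[
\bra\psi\,\cD\circ\cN\bigl(\kb\psi\psi\otimes\kb uu\bigr)\ket\psi
\le\frac12+\frac1{2\sqrt m}+\frac{C\,(4+\log(1/\delta))}{2\pi\sqrt L}.
\]
\end{theorem}

The ordinary Petz map has $C=1$ and the twirled Petz map has $C=\pi/2$.
For either one, and for any $\delta$, the right side tends to $1/2$ as $m$
and $L$ grow. This does not conflict with \citet{CHPSSW19}, whose
hypothesis concerns relative entropies and not only the existence of a
good recovery.

Together, Theorems~\ref{thm:subsystem} and~\ref{thm:failure} determine
when Petz maps admit a uniform guarantee.

\begin{corollary}\label{cor:dichotomy}
For a set $\mathcal C$ of pairs of positive integers, the following are
equivalent.
\begin{enumerate}
\item There is a nondecreasing function $\varphi$ with $\varphi(0+)=0$
such that every subsystem code with $(\dim A,\dim G)\in\mathcal C$ has a
faithful reference state $\sigma$ with
$\|\Tr_G\circ\,\cP_\sigma\circ\cN-\Tr_G\|_\diamond\le\varphi(\eta)$.
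\item $\sup\{\min\{a,g\}:(a,g)\in\mathcal C\}<\infty$.
\end{enumerate}
\end{corollary}

\section{Finding reference states}

Our proofs use Brouwer's theorem, and they do not give an efficient way to
find the reference state. A proposed state is easy to test, however.
Section~\ref{sec:existence} associates with each faithful $\sigma$ an
explicit $d\times d$ matrix $Q(\sigma)$ whose largest eigenvalue bounds
the worst-case infidelity of $\cP_\sigma$. The guarantees in
Theorem~\ref{thm:subspace} are proved by bounding this eigenvalue.

The search can also be confined to well-conditioned states. Taking
$H=2\eta I$ and $s=1/2$ in Theorem~\ref{thm:generic} gives worst-case
infidelity at most $4\eta$ for a reference state whose eigenvalues are all
at least $1/(2d)$. The good reference state in Example~\ref{ex:reset} has
this form.

\section{Discussion}

For subspace codes, the dimension factor in earlier worst-case bounds
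comes entirely from the choice of the maximally mixed reference state.
When both the logical and the gauge systems are large, the obstruction
lies in the Petz formula itself, and neither twirling nor averaging over
reference states removes it.

Several questions remain. We do not know whether the reference state of
Theorem~\ref{thm:subspace} can be found in polynomial time. We have not
determined the correct rate of growth in $\kappa$:
Theorem~\ref{thm:subsystem} guarantees success when $\eta\ll\kappa^{-2}$,
while Theorem~\ref{thm:failure} gives failure with
$\eta\le\exp(-c\sqrt{\log\kappa})$ for an absolute constant $c>0$ and
large $\kappa$. Finally, our upper bound does not cover subalgebras with a
nontrivial centre.

\section{Guide to the proofs}

Section~\ref{sec:existence} proves the fixed-point lemma and
Theorem~\ref{thm:generic}. Section~\ref{sec:appproofs} derives the
applications. Section~\ref{sec:failproofs} proves
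Theorem~\ref{thm:failure}, by an argument independent of the existence
results, and then Corollary~\ref{cor:dichotomy}.
Section~\ref{sec:examples} contains the calculations for the reset and
depolarizing channels.

\section{Existence of near-optimal reference states}\label{sec:existence}

\subsection{Overview}

We bound the infidelity of $\cP_\sigma$ at $\rho$ by a linear function
$\Tr(\rho\,Q(\sigma))$, with equality at $\rho=\sigma$. The Barnum--Knill
inequality controls the value at $\rho=\sigma$. We then find a $\sigma$
that is concentrated where $Q(\sigma)-H$ is largest, so that this one
value controls all the others.

\subsection{The bound at the reference state}

The following is due to \citet{BK02}. We include a proof for completeness.

\begin{lemma}\label{lem:BK}
For every subspace code and every faithful state $\sigma$, we have
$F(\sigma,\cP_\sigma\circ\cN)\ge F_*(\sigma)^2$.
\end{lemma}

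\begin{proof}
Let $E_i$ be Kraus operators for $\cN$, let $R_k$ be Kraus operators for a
recovery $\cR$, and let $\omega=\cN(\sigma)$. Regard
\[
X_i=\omega^{-1/4}E_i\,\sigma^{3/4},\qquad
Y_k=\omega^{1/4}R_k^\dagger\,\sigma^{1/4}
\]
as vectors for the Hilbert--Schmidt inner product. After a unitary change
of the Kraus operators $R_k$, we may assume that the $Y_k$ are orthogonal.
Let $\mathsf X=\sum_i\kb{X_i}{X_i}$ and $\mathsf Y=\sum_k\kb{Y_k}{Y_k}$.
The Petz map has Kraus operators $\sigma^{1/2}E_j^\dagger\omega^{-1/2}$,
and so \eqref{eq:F} gives
\begin{align*}
F(\sigma,\cP_\sigma\circ\cN)
&=\sum_{i,j}|\langle X_j,X_i\rangle|^2=\Tr\mathsf X^2,\\
F(\sigma,\cR\circ\cN)
&=\sum_{i,k}|\langle Y_k,X_i\rangle|^2=\Tr\mathsf X\mathsf Y .
\end{align*}
By the Cauchy--Schwarz inequality, it suffices to show that
$\Tr\mathsf Y^2\le1$. We have
$\langle Y_k,Y_k\rangle=\langle\sigma^{1/2}R_k,R_k\omega^{1/2}\rangle$ and
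$\|R_k\|\le1$. Therefore
\[
\Tr\mathsf Y^2=\sum_k\langle Y_k,Y_k\rangle^2
\le\sum_k\Tr(\sigma R_kR_k^\dagger)\Tr(R_k\omega R_k^\dagger)
\le\Tr\cR(\omega)=1. \qedhere
\]
\end{proof}

\subsection{A fixed-point lemma}

The map in the next proof is a matrix form of the logit response of
\citet{MP95}. Mixing in the maximally mixed state keeps it away from
singular states, where the Petz map need not be continuous.

\begin{lemma}\label{lem:fixed}
Let $Q$ be a continuous map from the faithful states on $\mathbb C^n$ to
the positive semidefinite matrices. Let $H$ be Hermitian, and suppose that
$\Tr(\sigma Q(\sigma))\le\Tr(\sigma H)$ for every faithful $\sigma$. Then,
for each $s\in(0,1)$, there is a state $\sigma\succeq sI/n$ with
\[
Q(\sigma)\preceq H+\frac{s}{1-s}\,\frac{\Tr H}{n}\,I .
\]
In particular, if $H=bI$, then $Q(\sigma)\preceq\frac{b}{1-s}I$.
\end{lemma}

\begin{proof}
The set $S$ of states $\sigma\succeq sI/n$ is nonempty, compact and convex.
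For $\beta>0$ and $\sigma\in S$, put
\[
X(\sigma)=Q(\sigma)-H,\qquad
\tau_\beta(\sigma)=\frac{e^{\beta X(\sigma)}}{\Tr e^{\beta X(\sigma)}}.
\]
The map $\sigma\mapsto(1-s)\tau_\beta(\sigma)+sI/n$ is continuous and
sends $S$ to itself. By Brouwer's theorem it has a fixed point
$\sigma_\beta$. Write $\tau$, $Q$ and $X$ for the values at
$\sigma_\beta$. Since $Q\succeq0$,
\[
(1-s)\Tr(\tau Q)\le\Tr(\sigma_\beta Q)\le\Tr(\sigma_\beta H)
=(1-s)\Tr(\tau H)+\frac sn\Tr H .
\]
Thus $\Tr(\tau X)\le s\Tr H/((1-s)n)$. The entropy of $\tau$ is at most
$\log n$, and so
\[
\beta\Tr(\tau X)=\log\Tr e^{\beta X}+\Tr(\tau\log\tau)
\ge\beta\lambda_{\max}(X)-\log n .
\]
It follows that
\[
\lambda_{\max}\bigl(X(\sigma_\beta)\bigr)
\le\frac{s}{1-s}\,\frac{\Tr H}{n}+\frac{\log n}{\beta}.
\]
Any limit point of $\sigma_\beta$ in $S$, as $\beta\to\infty$, has the
required property.
\end{proof}

\subsection{Proof of the generic result}

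\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Fix Kraus operators $E_i$ for $\cN$. For faithful $\sigma$, the channel
$\cP_\sigma\circ\cN$ has Kraus operators
$L_{ij}=\sigma^{1/2}E_j^\dagger\,\cN(\sigma)^{-1/2}E_i$, which depend
continuously on $\sigma$. Let $c_{ij}=\Tr(\sigma L_{ij})$ and
\[
Q(\sigma)=\sum_{i,j}(L_{ij}-c_{ij}I)^\dagger(L_{ij}-c_{ij}I)\succeq0 .
\]
Since $\sum_{i,j}L_{ij}^\dagger L_{ij}=I$, every state $\rho$ satisfies
\begin{equation}\label{eq:tangent}
\Tr(\rho\,Q(\sigma))=1-F(\rho,\cP_\sigma\circ\cN)
+\sum_{i,j}\bigl|\Tr(\rho L_{ij})-c_{ij}\bigr|^2 .
\end{equation}
The last sum vanishes at $\rho=\sigma$. By Lemma~\ref{lem:BK} and
Assumption~\ref{ass:H},
\[
\Tr(\sigma Q(\sigma))\le1-F_*(\sigma)^2\le\Tr(\sigma H).
\]
Now take the state $\sigma$ given by Lemma~\ref{lem:fixed}. By
\eqref{eq:tangent}, $1-F(\rho,\cP_\sigma\circ\cN)\le\Tr(\rho\,Q(\sigma))$
for every $\rho$, and the theorem follows.
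\end{proof}

\section{Proofs deferred from Section~\ref{sec:applications}}
\label{sec:appproofs}

\begin{proof}[Proof of Theorem~\ref{thm:subspace}]
Assumption~\ref{ass:H} holds with $H=bI$, where
$b=1-\Fopt^2=2\eta-\eta^2$. Theorem~\ref{thm:generic} gives a faithful
reference state with worst-case infidelity at most $b/(1-s)$. Letting
$s\to0$ proves the first claim. For the second, take $s=\eta/2$ if
$\eta>0$, so that $b/(1-s)=2\eta$, and take any $s$ if $\eta=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subsystem}]
Let $\sigma=\rho\otimes\gamma$ be a faithful product state, and let
$\Lambda=\Tr_G\circ\,\cP_\sigma\circ\cN$. The adjoint of $\cN_\gamma$ is
\[
\cN_\gamma^\dagger(Z)=
\Tr_G\bigl[(I\otimes\gamma^{1/2})\,\cN^\dagger(Z)\,
(I\otimes\gamma^{1/2})\bigr],
\]
and $\cN_\gamma(\rho)=\cN(\sigma)$. Hence $\Tr_G\circ\,\cP_\sigma$ is the
Petz map of $\cN_\gamma$ with reference state $\rho$. Applying
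Lemma~\ref{lem:BK} to $\cN_\gamma$ gives
\begin{equation}\label{eq:prodBK}
F\bigl(\rho,\Lambda(\,\cdot\otimes\gamma)\bigr)\ge(1-\eta)^2 .
\end{equation}

Choose Kraus operators $L_j\colon A\otimes G\to A$ for $\Lambda$ that
depend continuously on $\sigma$, by composing those of
$\cP_\sigma\circ\cN$ with fixed ones for $\Tr_G$. Define linear
functionals $c_j\colon G\to\mathbb C$ by
$c_j\ket u=\Tr\bigl(\rho\,L_j(I\otimes\ket u)\bigr)$, and set
\[
Q=\sum_j(L_j-I\otimes c_j)^\dagger(L_j-I\otimes c_j).
\]
This is a positive semidefinite operator on $A\otimes G$, continuous in
$(\rho,\gamma)$. Write $\gamma=\sum_u\gamma_u\kb uu$ in an eigenbasis. The
operators $\sqrt{\gamma_u}\,L_j(I\otimes\ket u)$ are Kraus operators for
$\Lambda(\,\cdot\otimes\gamma)$. Expanding $Q$ and using
\eqref{eq:prodBK}, we find
\begin{equation}\label{eq:prodavg}
\Tr\bigl((\rho\otimes\gamma)Q\bigr)
=1-\sum_{j,u}\gamma_u\bigl|c_j\ket u\bigr|^2
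=1-F\bigl(\rho,\Lambda(\,\cdot\otimes\gamma)\bigr)\le2\eta-\eta^2 .
\end{equation}

Suppose first that $\kappa=\dim G$. Fix $\gamma=I/\kappa$ and let
$\bar Q(\rho)=\kappa^{-1}\Tr_GQ$. By \eqref{eq:prodavg},
$\Tr(\rho\,\bar Q(\rho))\le2\eta-\eta^2$ for every faithful $\rho$.
Lemma~\ref{lem:fixed}, with $s$ chosen as in the previous proof, gives a
faithful $\rho$ with $\bar Q(\rho)\preceq2\eta I$. The average of the
conjugates of $Q$ by the $\kappa^2$ Weyl (generalized Pauli) unitaries on
$G$ is $\bar Q(\rho)\otimes I$. All of these conjugates are positive
semidefinite and one of them is $Q$, so
$Q\preceq\kappa^2\,\bar Q(\rho)\otimes I$. Therefore
\begin{equation}\label{eq:Qnorm}
\|Q\|\le2\kappa^2\eta .
\end{equation}
If instead $\kappa=\dim A$, fix $\rho=I/\kappa$ and apply
Lemma~\ref{lem:fixed} to $\gamma\mapsto\kappa^{-1}\Tr_AQ$. Averaging over
the Weyl unitaries on $A$ again gives \eqref{eq:Qnorm}.

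It remains to pass to the diamond norm. Let $E$ be a space with
orthonormal basis $\{\ket j\}$, and define maps
$A\otimes G\to A\otimes E$ by
\[
V=\sum_jL_j\otimes\ket j,\qquad V'=I_A\otimes\sum_j\ket j\,c_j .
\]
Then $V$ is a Stinespring isometry for $\Lambda$, and
$(V-V')^\dagger(V-V')=Q$. Let $X$ be an operator on $R\otimes A$, where
$R$ is any external system, and extend $V$ and $V'$ by the identity on
$R$. Since $(X\otimes I_E)V'=V'(X\otimes I_G)$,
\[
V^\dagger(X\otimes I_E)V-X\otimes I_G
=V^\dagger\bigl[(X\otimes I_E)(V-V')-(V-V')(X\otimes I_G)\bigr].
\]
The right side has norm at most $2\|Q\|^{1/2}\|X\|$. The left side is the
image of $X$ under the adjoint of $\mathrm{id}_R\otimes(\Lambda-\Tr_G)$.
By duality and \eqref{eq:Qnorm},
$\|\Lambda-\Tr_G\|_\diamond\le2\|Q\|^{1/2}\le\kappa\sqrt{8\eta}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pgm}]
\citet{BK02} show that, for any prior, the average success probability of
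the pretty good measurement is at least the square of the optimal average
success probability. Hence $\sum_iq_i\Tr(\rho_iM_i(q))\ge p^2$ for every
positive $q$. For a faithful state $\sigma$ on $\mathbb C^n$ with diagonal
$q$, let $Q(\sigma)$ be the diagonal matrix with entries
$1-\Tr(\rho_iM_i(q))$. The support of $\sum_iq_i\rho_i$ does not depend on
$q$, so $Q$ is continuous, and $\Tr(\sigma Q(\sigma))\le1-p^2$. Apply
Lemma~\ref{lem:fixed} with $s$ sufficiently small.
\end{proof}

\section{Proofs deferred from Section~\ref{sec:failure}}
\label{sec:failproofs}

\subsection{Overview}

On receiving a prefix, any Petz map for the prefix code implicitly
measures the logical system in order to guess the next letter. We show
that, when the logical state is $\ket x$ and the prefix comes from $x$,
this guess is almost always right. When the logical state is $\ket *$, it
is right with probability $1/m$. The measurement thus distinguishes
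$\ket x$ from $\ket *$, and their superpositions lose coherence.

\subsection{The Petz map as a measurement}

Fix a faithful $\sigma$ and a real $t$. For each prefix $y$, define
\begin{align*}
W_y&=(1-\delta)\Tr_G\bigl(\sigma(I\otimes\Gamma_y)\bigr)
+\frac\delta n\,\Pi_y,\\
\Phi_y(Z)&=(1-\delta)\,Z\otimes\Gamma_y
+\frac\delta n\Tr(Z\Pi_y)\,I_{A\otimes G}.
\end{align*}
The operator $W_y$ on $A$ is positive definite, because $\sigma$ is
faithful and $\Gamma_y\ne0$. The map $\Phi_y$ is completely positive, and
$\Tr(\sigma\,\Phi_y(Z))=\Tr(W_yZ)$. For $|y|<L$, we have
$W_y=\sum_bW_{yb}$ and $\Phi_y=\sum_b\Phi_{yb}$. By
Definition~\ref{def:prefix},
\[
\cN(\sigma)=\frac1L\sum_{|y|<L}W_y\otimes\kb yy,\qquad
\cN^\dagger(Z\otimes\kb yy)=\frac1L\,\Phi_y(Z).
\]
Substituting into Definition~\ref{def:petz}, we obtain
\begin{equation}\label{eq:instrument}
\Tr_G\circ\,\cP_{\sigma,t}(Z\otimes\kb yy)=\sum_{b=1}^m\cI_{y,b}(Z),
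\end{equation}
where $\cI_{y,b}$ is the completely positive map
\[
\cI_{y,b}(Z)=\Tr_G\Bigl[\sigma^{1/2+it}\,
\Phi_{yb}\bigl(W_y^{-1/2-it}Z\,W_y^{-1/2+it}\bigr)\,\sigma^{1/2-it}\Bigr].
\]
Its trace is $\Tr\cI_{y,b}(Z)=\Tr(M_{y,b}Z)$, with
\[
M_{y,b}=W_y^{-1/2+it}\,W_{yb}\,W_y^{-1/2-it}.
\]
For each $y$, the operators $M_{y,1},\dots,M_{y,m}$ are positive and sum
to the identity.

\subsection{The measurement predicts the next letter}

From now on, $\EE$ denotes the average over a uniform string $x$ and an
independent uniform $\ell\in\{0,\dots,L-1\}$. The proof below compares a
square root with resolvents through an integral representation, a device
used by \citet{CV20} in studying the stability of Petz recovery.

\begin{lemma}\label{lem:predict}
For every faithful $\sigma$ and every real $t$,
\[
\Bigl(\EE\bigl[1-\bra xM_{x_{\le\ell},\,x_{\ell+1}}\ket x\bigr]\Bigr)^{1/2}
\le\frac{\cosh(\pi t)\,(4+\log(1/\delta))}{\pi\sqrt L}.
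\]
\end{lemma}

\begin{proof}
For a string $x$, put $U_\ell=nW_{x_{\le\ell}}$ for $0\le\ell\le L$, and
let $\Delta_\ell=U_\ell-U_{\ell+1}\succeq0$. Then
\begin{equation}\label{eq:miss}
1-\bra xM_{x_{\le\ell},\,x_{\ell+1}}\ket x
=\bigl\|\Delta_\ell^{1/2}\,U_\ell^{-1/2-it}\ket x\bigr\|^2 .
\end{equation}
For $r>0$, let
$h_r(x,\ell)=\|\Delta_\ell^{1/2}(U_\ell+rI)^{-1}\ket x\|$.

If $S$ and $T$ are positive definite and $\Delta=S-T$, then
\[
T^{-1}-S^{-1}=S^{-1}\Delta S^{-1}+S^{-1}\Delta\,T^{-1}\Delta S^{-1}
\succeq S^{-1}\Delta S^{-1}.
\]
Apply this with $S=U_\ell+rI$ and $T=U_{\ell+1}+rI$, and sum over $\ell$.
The sum telescopes, giving
\[
\sum_{\ell=0}^{L-1}h_r(x,\ell)^2
\le\bra x(U_L+rI)^{-1}\ket x-\bra x(U_0+rI)^{-1}\ket x .
\]
Since $U_L\succeq\delta\kb xx$, the first term is at most $1/(\delta+r)$.
The operator $U_0=nW_\varnothing$ does not depend on $x$, and
\[
\EE\bra xU_0\ket x=\Tr(\Pi_\varnothing W_\varnothing)
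\le\Tr W_\varnothing=1 .
\]
By Jensen's inequality, $\EE\bra x(U_0+rI)^{-1}\ket x\ge1/(1+r)$. Hence
\begin{equation}\label{eq:hr}
\EE\,h_r^2\le\frac1L\Bigl(\frac1{\delta+r}-\frac1{1+r}\Bigr)
\le\frac1{L(\delta+r)(1+r)} .
\end{equation}

For $w>0$ and $0<\operatorname{Re}z<1$, we have
$w^{-z}=\pi^{-1}\sin(\pi z)\int_0^\infty r^{-z}(w+r)^{-1}\dee r$. Taking
$z=1/2+it$, for which $\sin(\pi z)=\cosh(\pi t)$, yields
\[
\bigl\|\Delta_\ell^{1/2}\,U_\ell^{-1/2-it}\ket x\bigr\|
\le\frac{\cosh(\pi t)}\pi\int_0^\infty r^{-1/2}\,h_r(x,\ell)\,\dee r .
\]
By \eqref{eq:miss}, Minkowski's integral inequality and \eqref{eq:hr}, the
left side in the lemma is at most
\[
\frac{\cosh(\pi t)}{\pi\sqrt L}
\int_0^\infty\frac{\dee r}{\sqrt{r(\delta+r)(1+r)}} .
\]
The integrand is at most $(\delta r)^{-1/2}$ on $(0,\delta)$, at most
$r^{-1}$ on $(\delta,1)$, and at most $r^{-3/2}$ on $(1,\infty)$. The
integral is therefore at most $2+\log(1/\delta)+2$.
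\end{proof}

\subsection{Loss of coherence}

\begin{proof}[Proof of Theorem~\ref{thm:failure}]
For each string $x$, fix a unit vector $u_x$ in the range of $\Gamma_x$.
Let $\psi_{x,\theta}=(\ket x+e^{i\theta}\ket *)/\sqrt2$. We bound the
average fidelity over the inputs $\psi_{x,\theta}\otimes u_x$, where $x$
is a uniform string and $\theta$ is uniform on $[0,2\pi)$. This
distribution does not depend on $(\sigma,t)$, and the fidelity is linear
in $\cD$. It is therefore enough to prove the bound on the average when
$\nu$ is a point mass at $(\sigma,t)$, and then integrate.

Let $\Lambda_x(Z)=\cD\circ\cN(Z\otimes\kb{u_x}{u_x})$, a channel on $A$.
Averaging over $\theta$ gives
\begin{align}
&\frac1{2\pi}\int_0^{2\pi}\bra{\psi_{x,\theta}}
\Lambda_x\bigl(\kb{\psi_{x,\theta}}{\psi_{x,\theta}}\bigr)
\ket{\psi_{x,\theta}}\,\dee\theta\notag\\
&\qquad=\frac14\sum_{i,k\in\{x,*\}}\bra i\Lambda_x(\kb kk)\ket i
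+\frac12\operatorname{Re}\bra x\Lambda_x(\kb x*)\ket *\notag\\
&\qquad\le\frac12+\frac12\bigl|\bra x\Lambda_x(\kb x*)\ket *\bigr|.
\label{eq:phase}
\end{align}
The operator $\kb x*$ has trace zero, so the second term in
Definition~\ref{def:prefix} vanishes on it. By \eqref{eq:instrument},
\begin{equation}\label{eq:offdiag}
\Lambda_x(\kb x*)=\frac{1-\delta}L\sum_{\ell=0}^{L-1}\sum_{b=1}^m
\cI_{x_{\le\ell},b}(\kb x*).
\end{equation}

For any completely positive map $\cI$ with Kraus operators $K_j$, the
Cauchy--Schwarz inequality gives
\[
\bigl|\bra x\cI(\kb x*)\ket *\bigr|
\le\sum_j\|K_j\ket x\|\,\|K_j\ket *\|
\le\sqrt{\Tr\cI(\kb xx)\;\Tr\cI(\kb **)} .
\]
Fix $x$ and $\ell$, and let $y=x_{\le\ell}$. Then
$p_b=\bra xM_{y,b}\ket x$ and $q_b=\bra *M_{y,b}\ket *$ are probability
vectors. Separating the term $b=x_{\ell+1}$ from the others,
\[
\sum_{b=1}^m\bigl|\bra x\cI_{y,b}(\kb x*)\ket *\bigr|
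\le\sum_{b=1}^m\sqrt{p_bq_b}
\le\sqrt{q_{x_{\ell+1}}}+\sqrt{1-p_{x_{\ell+1}}} .
\]
The vector $q$ depends only on $y$, and $x_{\ell+1}$ is uniform given $y$.
Thus $\EE\,q_{x_{\ell+1}}=1/m$. By \eqref{eq:offdiag}, Jensen's inequality
and Lemma~\ref{lem:predict},
\[
\EE\bigl|\bra x\Lambda_x(\kb x*)\ket *\bigr|
\le\frac1{\sqrt m}+\frac{\cosh(\pi t)\,(4+\log(1/\delta))}{\pi\sqrt L}.
\]
Together with \eqref{eq:phase}, this bounds the average fidelity as
required. After integrating over $\nu$, some pair $(x,\theta)$ has
fidelity no larger than the average.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dichotomy}]
Theorem~\ref{thm:subsystem} shows that (2) implies (1). Suppose that (2)
fails. Given $\delta\in(0,1)$, let $m=16$ and
$L=\lceil16\pi^{-2}(4+\log(1/\delta))^2\rceil$. Some pair in $\mathcal C$
has both entries at least $m^L+1$. The prefix code in those dimensions has
$\eta\le\delta$. By Theorem~\ref{thm:failure} with $C=1$, every Petz map
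has fidelity at most $3/4$ on some pure product input, and hence
diamond-norm error at least $1/2$. A function $\varphi$ as in (1) would
satisfy $\varphi(\delta)\ge1/2$ for every $\delta\in(0,1)$, contradicting
$\varphi(0+)=0$.
\end{proof}

In this last proof, $\log(m^L+1)=O(\log^2(1/\delta))$ as $\delta\to0$,
which gives the rate quoted in the discussion.

\section{Two examples}\label{sec:examples}

\subsection{The reset channel}

For the channel of Example~\ref{ex:reset}, we have $\cN(\kb00)=\kb00$ and
$\bra0\cN^\dagger(\kb00)\ket0=1$. Let $\sigma$ be diagonal, with
$\sigma_0=\bra0\sigma\ket0$. The fidelity of the Petz map at $\ket0$ is
then $\sigma_0/((1-p)\sigma_0+p)$. For $\sigma_0=1/d$ this equals
$1/(1+(d-1)p)$.

One Kraus operator of $\cP_\sigma\circ\cN$ is $\sqrt{1-p}\,K$, where
$K=\sqrt{1-p}\,\sigma^{1/2}\cN(\sigma)^{-1/2}$. The matrix $K$ is
diagonal, with all diagonal entries equal to $1$ except for
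\[
K_{00}=\Bigl(\frac{(1-p)\sigma_0}{(1-p)\sigma_0+p}\Bigr)^{1/2}.
\]
If $\sigma_0\ge1/2$, then \eqref{eq:F} gives, for every $\rho$,
\[
F(\rho,\cP_\sigma\circ\cN)\ge(1-p)K_{00}^2\ge\frac{(1-p)^2}{1+p}\ge1-3p .
\]

\subsection{The depolarizing channel}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
The identity recovery gives $\Fopt\ge1-p$. For faithful $\sigma$, the
state $\omega=(1-p)\sigma+pI/d$ commutes with $\sigma$. Let
$K=((1-p)\sigma\omega^{-1})^{1/2}$, so that $I-K^2=(p/d)\,\omega^{-1}$.
Since $\cN^\dagger=\cN$,
\[
\cP_\sigma(Z)=KZK+\Tr\bigl((I-K^2)Z\bigr)\,\sigma .
\]
A map of the form $Z\mapsto\Tr(MZ)\,\tau$, where $0\preceq M\preceq I$ and
$\tau$ is a state, has entanglement fidelity $\Tr(M\tau)/d^2\le d^{-2}$ at
$I/d$. As $\cP_\sigma\circ\cN(Z)=(1-p)\cP_\sigma(Z)+p\Tr(Z)\,\cP_\sigma(I/d)$,
we get
\[
F(I/d,\cP_\sigma\circ\cN)\le(1-p)\Bigl(\frac{\Tr K}d\Bigr)^2+\frac1{d^2}
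\le(1-p)\,\frac{\Tr K^2}d+\frac1{d^2}.
\]
The function $\lambda\mapsto(1-p)\lambda/((1-p)\lambda+p/d)$ is concave,
and the eigenvalues of $\sigma$ have mean $1/d$. Hence $\Tr K^2/d\le1-p$,
which completes the proof.
\end{proof}

\end{document}
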